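\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{conv}[equation]{Convention}
\newtheorem{setup}[equation]{Setup}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\co}{\mathrm{c}}
\newcommand{\cHom}{\mathrm{R}\mathcal{H}om}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
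\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator*{\colim}{colim}

\title[Duality and Residues for Wild Stacks]
{Grothendieck Duality and the Residue Theorem for Wild Algebraic Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Grothendieck duality for every proper morphism of noetherian
algebraic stacks, with no hypothesis on the stabilizers. The direct image is
replaced by a homological direct image, which agrees with it in the tame case.
For Deligne--Mumford stacks we show that the rigid traces of finite ring
homomorphisms extend uniquely to all proper morphisms, and we prove the residue
theorem. In the tame case this gives the residue and duality theorems predicted
by Yekutieli, without his hypothesis on coarse moduli spaces. In the wild case
no such trace exists on the ordinary direct image. Finally, the coherent
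cohomology ring of a proper Deligne--Mumford stack is finitely generated, and
it satisfies a duality that contains both Serre duality and Benson--Carlson
duality.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Grothendieck duality says that the derived direct image $f_*$ of a proper map
of schemes has a right adjoint $f^!$, which can be computed locally. It can be
built from residue complexes, as in \cite{RD}. One can also construct the
adjoint first and compute it afterwards, as Deligne, Verdier \cite{Ve} and
Neeman \cite{Ne1} did.

A third route, due to Yekutieli and Zhang, uses rigid dualizing complexes.
Ornaghi, Singh and Yekutieli \cite{OSY} established its ring-theoretic
foundations, with the aim of reaching duality for Deligne--Mumford (DM) stacks.
The expected statements are in \cite[Section 5]{Ye1}. They are a trace on rigid
residue complexes, a residue theorem for proper maps, and a duality theorem for
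tame proper maps. The two theorems are predicted there for maps that are
\emph{coarsely schematic}, a condition which was expected to be removable
\cite{Ye2}.

Duality on stacks has been studied by Nironi \cite{Ni}, Neeman \cite{Ne2}, and
Hall and Priver \cite{HP}; see also \cite{HL}. This approach looks for a right
adjoint of $f_*$, and it works for morphisms of finite cohomological dimension,
such as tame ones. Many basic stacks are wild: for example, $\overline{M}_g$ is
wild over $\Z$ for every $g \geq 2$. For them the usual statement fails.
Indeed, in characteristic $p$ the stack $B(\Z/p)$ is smooth and proper of
dimension $0$, yet its structure sheaf has cohomology in every nonnegative
degree.

We show that the whole theory survives if cohomology is paired with a suitable
homology. Below, $\D(X)$ is the derived category of complexes with
quasi-coherent cohomology, and all functors are derived.

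\begin{main}\label{A}
Let $f : X \to Y$ be a proper morphism of noetherian algebraic stacks. There is
an adjoint pair
\[ f_! : \D(X) \rightleftarrows \D(Y) : f^! , \]
pseudofunctorial in $f$, and a norm morphism $f_! \to f_*$, with these
properties.
\begin{enumerate}
\item The functor $f_!$ satisfies the projection formula and smooth base
change. The norm is invertible if $f$ has finite cohomological dimension.
\item There is a duality isomorphism
$f_*\cHom(F, f^!G) \cong \cHom(f_!F, G)$.
\item On bounded below complexes, $f^!$ commutes with smooth base change and is
given smooth-locally on $X$ by the classical formula \eqref{eq:local}. It
preserves dualizing complexes.
\item If $Y$ has a dualizing complex, then duality interchanges $f_!$ and $f_*$
on bounded coherent complexes.
\end{enumerate}
\end{main}

The stabilizers here may be nonreduced, or even non-affine.

Now let $\K$ be a regular noetherian ring of finite dimension. A DM stack $X$
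of finite type over $\K$ has a rigid dualizing complex $R_X$ and a rigid residue
complex $\KK_X$. Finite morphisms have rigid traces, by \cite{OSY}. We call a
trace for a proper morphism \emph{rigid} if it is compatible with these, in the
sense of Definition \ref{dfn:probe}.

\begin{main}\label{B}
Let $f : X \to Y$ be a proper morphism of finite type DM $\K$-stacks.
\begin{enumerate}
\item There is a unique rigid trace $\tr_f : f_!R_X \to R_Y$. It is transitive
in $f$, and it induces an isomorphism $R_X \cong f^!R_Y$.
\item \textup{(Residue Theorem.)} There is a unique rigid homomorphism of graded
sheaves $\Tr_f : (H^0f_!)(\KK_X) \to \KK_Y$. It commutes with the differentials.
\end{enumerate}
\end{main}

\begin{main}\label{C}
In Theorem \ref{B}, a rigid trace $f_*R_X \to R_Y$ exists if and only if $f$ is
tame. The same holds for a rigid homomorphism $(H^0f_*)(\KK_X) \to \KK_Y$. When
$f$ is tame, the homomorphism of complexes $\Tr_f$ represents $\tr_f$, and so it
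induces the duality isomorphism.
\end{main}

Thus the predicted theorems hold for all tame proper maps. For wild maps the
trace anticipated in \cite{Ye1} cannot be compatible with the finite traces, and
Theorem \ref{B} is the corrected statement.

The last result expresses $f_!$ in terms of ordinary cohomology.

\begin{main}\label{Dm}
Let $f : X \to \Spec A$ be a proper DM stack over a noetherian ring, and let $F$
be a bounded coherent complex on $X$. Then $H := H^*(X,\OO_X)$ is a finitely
generated $A$-algebra, $H^*(X,F)$ is a finite $H$-module, and there is a local
cohomology spectral sequence
\[ E_2^{i,j} = H^i_{H^{>0}}\bigl(H^*(X,F)\bigr)^j \ \Longrightarrow\
H^{i+j}(f_!F). \]
If $A = \K$ is a field, the abutment is dual to $\Ext^{-i-j}(F,R_X)$. If this
field has characteristic $p>0$, the Krull dimension of $H$ is the largest
$p$-rank of a stabilizer of $X$.
\end{main}

Over a field, the tame case of Theorem \ref{Dm} is Serre duality. The case
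$X = BG$ recovers the theorems of Evens \cite{Ev} and Quillen \cite{Qu}, which we
use in the proof, and the duality of Benson--Carlson \cite{BC} and Greenlees
\cite{Gr}. Finite generation for stacks with a finite flat affine cover is due to
Lau \cite[Proposition 6.5]{La}.

Several ideas are borrowed. Extending a direct image from the compact objects by
colimits is the renormalization used by Drinfeld and Gaitsgory \cite{DG} for
$D$-modules. It is close to Klein's norm map \cite{Kl}; see also \cite{Ra}.
Abstract six functor formalisms extend exceptional direct images to stacks by
codescent \cite{HM}. Lemma \ref{lem:cover} adapts a device of Keel and Mori
\cite{KM}. Section \ref{sec:duality} adapts arguments of Neeman and Verdier, and
the spectral sequence is built as in \cite{Gr}.

Here is the plan of the paper. Section \ref{sec:recall} proves compact
generation for separated stacks. Sections \ref{sec:norm} and \ref{sec:duality}
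prove Theorem \ref{A}. Section \ref{sec:rigid} constructs the rigid trace, using
only the finite and \'etale functorialities of \cite{OSY}. Section
\ref{sec:residue} completes Theorems \ref{B} and \ref{C}, and Section
\ref{sec:ring} proves Theorem \ref{Dm}. The appendix answers
\cite[Question 10.22]{OSY}.

\section{Recalling Facts on Stacks, and Compact Generation}
\label{sec:recall}

In this section we list the foundational results that we use, and we prove
Theorem \ref{thm:cg}.

\begin{conv}
Stacks are algebraic and noetherian, so in particular quasi-separated.
Representable means representable by algebraic spaces, and finite morphisms are
representable. We regard $\D(X)$ as a presentable stable $\infty$-category, with
internal Hom denoted by $\cHom$. The subscript $\co$ indicates coherent
cohomology. The functor $f_*$ is the right adjoint of $f^*$, and
$\Gamma(X,-) = \RHom(\OO_X,-)$. A \emph{chart} of $Y$ is a smooth morphism
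$V \to Y$ from an affine scheme. We write $f_V : X_V \to V$ for the base change
of $f : X \to Y$.
\end{conv}

The following facts are known. See \cite[Sections 1, 2 and 4]{HR} for (F1) and
(F2).

\begin{enumerate}
\item[(F1)] Smooth descent holds: $\D(X) = \lim_V \D(X_V)$, where $V$ runs over
the charts of $Y$.
\item[(F2)] On $\D^+(X)$ the functor $f_*$ is the usual derived direct image. It
commutes there with flat base change, and with filtered colimits that are
uniformly bounded below. If $f$ is representable, then on all of $\D(X)$ it
preserves colimits and satisfies flat base change and the projection formula.
\item[(F3)] If $f$ is proper, then $f_*$ preserves $\D^+_{\co}$ \cite{Fa,Ol}.
\item[(F4)] Compact objects of $\D(X)$ are perfect. A perfect complex $P$ is
compact if and only if there is an $r$ such that $\Ext^i(P,N)=0$ for all $i>r$
and all quasi-coherent sheaves $N$ \cite[Lemmas 4.4 and 4.5]{HR}.
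\item[(F5)] Let $W \to X$ be representable, separated, \'etale and surjective.
Suppose that for every representable \'etale $W' \to W$ and every closed
$C \subseteq |W'|$, the category $\D_C(W')$ of complexes supported on $C$ is
generated by one compact object of $\D(W')$. Then $\D(X)$ is compactly generated
\cite[Theorem C]{HR}.
\end{enumerate}

The tensor product of a compact object and a perfect complex is compact. If $P$
is compact, then so is its dual $P^\vee$, which is a retract of
$P^\vee \ot P \ot P^\vee$. Hence $\Gamma(X,P\ot-)$ preserves colimits. By (F2),
pullback along a representable morphism preserves compact objects.

\begin{lem}\label{lem:finite}
Let $f : X \to \Spec A$ be proper, and let $P \in \D(X)$ be compact. Then
$f_*P \ot_A M \cong f_*(P \ot f^*M)$ for all $M \in \D(A)$, and
$f_*P \in \D^b_{\co}(A)$. If $f$ has finite Tor dimension, then $f_*P$ is perfect.
\end{lem}

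\begin{proof}
Both sides of the formula preserve colimits in $M$, and they agree for $M=A$. The
complex $f_*P$ is coherent by (F3), and bounded by (F4) applied to $P^\vee$. If
$f$ has finite Tor dimension, the formula bounds $f_*P \ot_A M$ from below,
uniformly for modules $M$.
\end{proof}

\begin{thm}\label{thm:cg}
If $X$ is separated and of finite type over a noetherian ring $A$, then $\D(X)$
is compactly generated.
\end{thm}

For finite stabilizers this is contained in \cite[Theorem A]{HR}. The general
case needs a lemma.

\begin{lem}\label{lem:cover}
There are a representable separated \'etale surjection $W \to X$ and a proper
flat surjection $Z \to W$, where $Z$ is an algebraic space.
\end{lem}

\begin{proof}
Let $x$ be a closed point of $X$, and let $\mathcal{G} \subseteq X$ be the
reduced closed substack supported at $x$. It is regular, and every morphism to it
from the spectrum of a field is flat \cite[Section 06ML]{SP}. Choose a chart
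$U \to X$ and a closed point $z \in U$ over $x$. Lift a regular system of
parameters of $U\times_X\mathcal{G}$ at $z$ to a sequence $g$ of functions on $U$.

The fibers of $U \to X$ over field-valued points at $x$ are flat over
$U\times_X\mathcal{G}$. So $g$ is a regular sequence on these fibers at the
points over $z$, and the zero scheme of $g$ is flat over $X$ at $z$. Replace $U$
by a small affine neighborhood of $z$ in this zero scheme. Then $U \to X$ is flat
and separated, and $U\times_X\mathcal{G} = \Spec k(z)$. The fiber of $U$ over a
point $\Spec k \to X$ at $x$ is now $\Spec k(z)\times_X\Spec k$. Since $X$ is
separated, this fiber is proper over $k(z)\ot_A k$, and hence over $k$.

For a scheme $S \to X$, let $W_x(S)$ be the set of open and closed subspaces of
$U\times_X S$ that are proper and surjective over $S$. This is a subfunctor of
the Hilbert functor of $U/X$, which is representable, separated and locally of
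finite presentation over $X$ by Artin's theorem. It is an open subfunctor.
Indeed, if an $S$-flat proper closed subspace is open in one fiber, then it is
open in the nearby fibers, by the fiberwise criterion of flatness and properness.

Open and closed subspaces lift uniquely along nilpotent thickenings, so
$W_x \to X$ is \'etale. Its image contains $x$, since we may take the whole
fiber. The universal subspace of $U\times_X W_x$ is representable over $U$, so it
is an algebraic space. Finitely many quasi-compact open substacks of the stacks
$W_x$ cover $X$. Let $W$ be their disjoint union, and let $Z$ be the universal
subspace over it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cg}]
We check the hypothesis of (F5). Let $p : Z' \to W'$ be the base change of
$Z \to W$. Since $Z'$ is an algebraic space, $\D_{p^{-1}C}(Z')$ has a perfect
generator $P$ \cite[Derived Categories of Spaces]{SP}. The complex $p_*(P^\vee)$
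is perfect by Lemma \ref{lem:finite}. Its dual $Q$ is supported on $C$, and the
projection formula gives
\[ \RHom(Q,F) \cong \RHom(P,p^*F). \]
So $Q$ is compact. It generates $\D_C(W')$ because $p^*$ is conservative.
\end{proof}

\section{The Homological Direct Image and the Norm}
\label{sec:norm}

In this section and the next, $f : X \to Y$ is an arbitrary proper morphism of
stacks.

Suppose first that $Y$ is affine. By Theorem \ref{thm:cg}, the restriction of
$f_*$ to the compact objects extends uniquely to a functor $f_!$ that preserves
colimits. There is a unique morphism $\nu : f_! \to f_*$ that is the identity on
compact objects. If we write $\OO_X$ as a filtered colimit of compact objects
$P_\alpha$, then
\begin{equation}\label{eq:colim}
f_!F \cong \colim_\alpha f_*(P_\alpha \ot F).
\end{equation}
Indeed, the right side preserves colimits in $F$, and it equals $f_*F$ when $F$
is compact.

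Now let $Y$ be arbitrary. Consider a morphism of charts
$V' = \Spec A' \to V = \Spec A$, and let $v : X_{V'} \to X_V$ be its base change.
Both charts are flat over $Y$, so $v_*\OO_{X_{V'}}$ is the derived pullback
$f_V^*A'$. For a compact object $P$ of $\D(X_V)$, Lemma \ref{lem:finite}
therefore shows that the base change morphism
\[ A' \ot_A f_{V*}P \to f_{V'*}v^*P \]
is invertible. Thus the functors $f_{V*}$, restricted to compact objects, form a
morphism of diagrams of $\infty$-categories indexed by the charts. By the
universal property of Ind-completion, so do their extensions $f_{V!}$.

\begin{dfn}
The \emph{homological direct image} $f_! : \D(X) \to \D(Y)$ is the limit of the
functors $f_{V!}$ under (F1). The morphisms $\nu$ on the charts give a morphism
$f^*f_! \to \mathrm{id}$. Its adjoint $\nu : f_! \to f_*$ is the \emph{norm}.
\end{dfn}

By construction, $f_!$ preserves colimits and commutes with smooth base change.
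The functors $f_{V*}$ are linear over the perfect complexes on $V$, compatibly
with change of chart. Extending and passing to the limit gives the projection
formula
\begin{equation}\label{eq:proj}
f_!(F \ot f^*G) \cong f_!F \ot G .
\end{equation}

Call $F \in \D(X)$ \emph{$f$-small} if $\Gamma(X_V,F\ot-)$ preserves colimits on
$\D(X_V)$ for every chart $V$. The $f$-small objects form a tensor ideal that
contains the compact objects. We say that $f$ has \emph{finite cohomological
dimension} if every $X_V$ does. In that case $\OO_X$ is $f$-small by (F4), and
hence so is every object. This applies to representable morphisms, and to tame
morphisms of DM stacks.

\begin{lem}\label{lem:small}
The norm is invertible on $f$-small objects.
\end{lem}

\begin{proof}
Let $F$ be $f$-small. By \eqref{eq:colim} we have $f_{V!}F = f_{V*}F$ on every
chart. Taking the limit of the adjunctions on the charts gives
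$\RHom(G,f_!F) \cong \RHom(f^*G,F)$ for all $G$.
\end{proof}

\begin{prop}\label{prop:comp}
If $g : Y \to Z$ is also proper, there is a canonical isomorphism
$g_!f_! \cong (gf)_!$. These isomorphisms are associative and compatible with the
norms.
\end{prop}

\begin{proof}
Assume that $Z$ is affine, and let $P \in \D(X)$ be compact. For $G \in \D(Y)$
the object $P \ot f^*G$ is $f$-small. So \eqref{eq:proj} and Lemma
\ref{lem:small} give
\[ \Gamma(Y, f_!P \ot G) \cong \Gamma(X, P \ot f^*G). \]
This preserves colimits in $G$, and \eqref{eq:colim} yields
$g_!f_!P \cong g_*f_*P$. As $g_!f_!$ preserves colimits, there is a unique
isomorphism $g_!f_! \cong (gf)_!$ over $(gf)_*$. By uniqueness it is associative
and compatible with change of chart. The general case follows on taking the limit
over the charts of $Z$.
\end{proof}

\begin{exa}\label{exa:quot}
Let a finite group $G$ act on a proper $A$-scheme $U$, and let
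$q : U \to X = [U/G]$. Every $F \in \D(X)$ is the complex of homotopy
$G$-coinvariants of $q_*q^*F$. So $f_!F$ is the group homology of $G$ with
coefficients in $\Gamma(U,q^*F)$, while $f_*F$ is the group cohomology.
\end{exa}

\section{The Twisted Inverse Image and the Duality Theorem}
\label{sec:duality}

Since $f_!$ preserves colimits, it has a right adjoint $f^!$. By Proposition
\ref{prop:comp} we have $(gf)^! \cong f^!g^!$. For finite $f$ we get the usual
functor of finite duality. Formula \eqref{eq:proj} and adjunction give
\begin{equation}\label{eq:duality}
\begin{aligned}
f_*\cHom(F,f^!G) &\cong \cHom(f_!F,G), \\
f^!\cHom(M,G) &\cong \cHom(f^*M,f^!G).
\end{aligned}
\end{equation}
The purpose of this section is to compute $f^!$.

\begin{thm}[Local Formula]\label{thm:local}
Let $V = \Spec A$ be a chart of $Y$, let $u : U = \Spec B \to X_V$ be smooth of
relative dimension $d$, and let $A[t] = A[t_1,\dots,t_n] \to B$ be a surjection.
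For $G \in \D^+(Y)$ there is a functorial isomorphism
\begin{equation}\label{eq:local}
(f^!G)|_U \ot \Omega^d_{U/X_V}[d] \ \cong\
\RHom_{A[t]}\bigl(B,\, A[t]\ot_A G|_V\bigr)[n].
\end{equation}
\end{thm}

We first prove base change.

\begin{lem}\label{lem:bc}
Let $w : Y' \to Y$ be smooth, with base changes $v : X' \to X$ and
$f' : X' \to Y'$. The morphism $v^*f^!G \to f'^!w^*G$ is invertible if
$G \in \D^+(Y)$. It is invertible for all $G$ if $f$ has finite Tor dimension.
\end{lem}

\begin{proof}
First let $Y = \Spec A$ and $Y' = \Spec A'$. Since $v$ is affine, the objects
$v^*P$ with $P$ compact generate $\D(X')$. Applying $\RHom(v^*P,-)$ to our
morphism gives
\[ \RHom_A(f_*P,G)\ot_A A' \to \RHom_A(f_*P,\, G\ot_A A'). \]
In both cases this is invertible by Lemma \ref{lem:finite}.

For general $Y$, consider the objects $f_V^!(G|_V)$. We have shown that their
transition morphisms are invertible along smooth morphisms of charts. An
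arbitrary morphism of charts $V' \to V$ factors as
$V' \to V'\times_Y V \to V$. The second arrow is smooth, and the first is a
section of a smooth morphism. Passing to affine \'etale covers and using
two-out-of-three, we see that all the transition morphisms are invertible.

So these objects define some $E \in \D(X)$. The limit of the adjunctions on the
charts gives $\RHom(F,E) \cong \RHom(f_!F,G)$, whence $E = f^!G$. Thus $f^!G$ is
computed on charts, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By the lemma we may assume that $Y=V$. Put $E := f^!G$, $Y' := Y\times\A^n$ and
$X' := X\times\A^n$, with $v,w,f'$ as in the lemma. Let $i : U \to Y'$ be the
given closed embedding, and let $s := (u,i) : U \to X'$. The morphism $s$ is
representable. It is proper, because $f's=i$ is proper and $f'$ is separated.
Hence
\begin{equation}\label{eq:s}
s^!v^*E \cong s^!f'^!w^*G \cong i^!w^*G .
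\end{equation}

Factor $s$ as the graph $\gamma : U \to W := U\times\A^n$, followed by the smooth
morphism $e := u\times\mathrm{id} : W \to X'$. This shows that $s$ has finite Tor
dimension. Let $e' : U\times_{X'}W \to U$ and $s' : U\times_{X'}W \to W$ be the
projections. Then $\sigma := (\mathrm{id},\gamma)$ is a section of $e'$, and
$s'\sigma=\gamma$. Lemma \ref{lem:bc} for $s$ gives
\begin{equation}\label{eq:sigma}
\gamma^!e^* \cong \sigma^!s'^!e^* \cong \sigma^!e'^*s^! .
\end{equation}

Let $\tau$ be a section of a separated smooth morphism $h$ of algebraic spaces,
of relative dimension $m$. The fundamental local isomorphism \cite[III.7]{RD}
says that $\tau^!h^*M \cong M \ot (\tau^*\Omega^m_h)^{-1}[-m]$. Use this for
$\gamma$ and for $\sigma$, and evaluate \eqref{eq:sigma} on $v^*E$. We get
\[ u^*E[-n] \cong s^!v^*E \ot (\Omega^d_{U/X})^{-1}[-d]. \]
Together with \eqref{eq:s}, this is \eqref{eq:local}.
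\end{proof}

A complex in $\D^b_{\co}(X)$ is called \emph{dualizing} if it is dualizing on the
members of a covering by charts.

\begin{cor}\label{cor:duality}
The functor $f^!$ preserves $\D^+$, $\D^+_{\co}$ and dualizing complexes. The
functor $f_!$ preserves $\D^-_{\co}$. Let $R$ be a dualizing complex on $Y$, and
put $D_Y := \cHom(-,R)$ and $D_X := \cHom(-,f^!R)$. Then
\[ f_*D_X \cong D_Yf_! \ \text{ on } \D^-_{\co}(X), \qquad
   f_!D_X \cong D_Yf_* \ \text{ on } \D^+_{\co}(X). \]
\end{cor}

\begin{proof}
The assertions on $f^!$ follow from \eqref{eq:local}.

For the assertion on $f_!$ we may take $Y = \Spec A$. Applying \eqref{eq:local}
to a finite covering of $X$, we find an $n$ with
$f^!\D^{\geq0} \subseteq \D^{\geq -n}$. By adjunction,
\begin{equation}\label{eq:bound}
f_!\D^{\leq 0}(X) \subseteq \D^{\leq n}(A).
\end{equation}
The functor $f^!$ commutes with filtered colimits of $A$-modules, as one sees by
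testing on compact objects and using Lemma \ref{lem:finite}. So for
$F \in \D^-_{\co}(X)$ the functor $\RHom_A(f_!F,-) = \RHom(F,f^!(-))$ also
commutes with them, by (F2). A bounded above complex with this property has
finitely generated top cohomology. Coning off finite free modules and repeating,
we see that all its cohomology modules are finitely generated.

The first isomorphism is \eqref{eq:duality}. The second follows from the first by
biduality.
\end{proof}

This completes the proof of Theorem \ref{A}.

\section{The Rigid Trace of a Proper Morphism}
\label{sec:rigid}

The local formula determines $f^!R_Y$ only up to a line bundle. Here we identify
it globally with the rigid dualizing complex.

\begin{conv}
In this section and the next, $\K$ is a nonzero regular noetherian ring of finite
dimension, all stacks are DM and of finite type over $\K$, and $f : X \to Y$ is
proper.
\end{conv}

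We use the following results of \cite[11.3--11.8]{OSY}. Every finite type
$\K$-ring $B$ has a rigid dualizing complex $R_B$. An \'etale homomorphism
$B \to B'$ gives an isomorphism $B'\ot_BR_B \cong R_{B'}$. A finite homomorphism
$B \to C$ gives a trace $R_C \to R_B$, which induces an isomorphism
$R_C \cong \RHom_B(C,R_B)$. Both constructions are transitive, and the traces
commute with \'etale base change.

Complexes without negative self-extensions can be glued, and so can morphisms
when the negative Ext sheaves vanish \cite[3.2.2 and 3.2.4]{BBD}. So the
complexes $R_B$ glue to a dualizing complex $R_X$ on $X$. For a finite morphism
$h : T \to X$ the traces glue to $\tr_h : h_*R_T \to R_X$, which induces
$R_T \cong h^!R_X$.

\begin{dfn}\label{dfn:probe}
A \emph{probe} for $f$ consists of a representable \'etale morphism $V \to Y$, a
finite morphism $T \to V$, and a $V$-morphism $t : T \to X_V$. It is
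\emph{artinian} if $V$ is affine and $T$ is an artinian local scheme. The
morphism $t$ is finite, because $f$ has finite diagonal.

A morphism $\theta : f_!R_X \to R_Y$ is a \emph{rigid trace} if for every probe
we have, over $V$,
\[ \theta \circ f_!(\tr_t) = \tr_{ft}. \]
The same definition applies with $f_*$ in place of $f_!$.
\end{dfn}

\begin{thm}\label{thm:rigid}
There is a unique rigid trace $\tr_f : f_!R_X \to R_Y$. It induces an isomorphism
$R_X \cong f^!R_Y$. It commutes with representable \'etale base change, and
$\tr_{gf} = \tr_g\circ g_!(\tr_f)$.
\end{thm}

We begin by translating the problem. By Corollary \ref{cor:duality} and the
uniqueness of dualizing complexes \cite[V.3.1]{RD}, the complex
\[ L_f := \cHom(R_X,f^!R_Y) \]
is invertible, and $f^!R_Y = R_X\ot L_f$. For a probe $t$, the finite traces
identify both $t^!R_X$ and $t^!f^!R_Y = (ft)^!R_V$ with $R_T$. So we get a
trivialization $\ep_t$ of $t^*L_f$. A rigid trace is the same thing as a section
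$e$ of $L_f$ such that $t^*e=\ep_t$ for all probes. Call $f$ \emph{good} if there
is such a section. Finite morphisms are good, because their traces are
transitive.

The trivializations have two formal properties.
\begin{enumerate}
\item[(P1)] Suppose a probe $(V',T',t')$ maps to a probe $(V,T,t)$, by a
$Y$-morphism $V' \to V$ and a compatible morphism $w : T' \to T$ over $X$. Then
$w^*\ep_t=\ep_{t'}$. This follows from \'etale base change and from transitivity
for the finite morphism $T' \to T\times_VV'$.
\item[(P2)] Let $g : Y \to Z$ be proper. Then $L_{gf} \cong L_f\ot f^*L_g$, by
\eqref{eq:duality}. A probe $t$ for $gf$ over $V$ is a probe for $f$ over $Y_V$,
and $ft$ is a probe for $g$ over $V$. By the definitions, the trivialization for
$gf$ is the product of those for $f$ and $g$.
\end{enumerate}
In particular, a composition of good morphisms is good.

\begin{lem}\label{lem:detect}
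The complex $L_f$ is a line bundle in degree $0$. A section of $L_f$ on an affine
scheme $U$ \'etale over $X$ is determined by its pullbacks to the artinian probes
that factor through $U$. A global section is a rigid trace as soon as it
satisfies $t^*e=\ep_t$ for all artinian probes.
\end{lem}

\begin{proof}
We may assume that $U$ lies over an affine scheme $V$ \'etale over $Y$. A closed
point $z$ of $U$ maps to a locally closed point of $V$, with a finite extension
of residue fields. So every infinitesimal neighborhood of $z$ is an artinian
probe over an open subset of $V$. These probes trivialize $L_f$, and they detect
sections by Krull's intersection theorem. For the last assertion, apply the same
argument to $T$, \'etale-locally on $V$, and use (P1).
\end{proof}

Consequently a rigid trace is unique, it generates $L_f$, and goodness is
\'etale local on $Y$. So Theorem \ref{thm:rigid} follows once we know that every
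$f$ is good.

\begin{lem}\label{lem:P1}
The projection $p : Y\times\PP^1 \to Y$ is good.
\end{lem}

\begin{proof}
We may assume that $Y=\Spec A$ is connected. Put $L := L_p$. A finite
$A$-endomorphism $\phi$ of $\PP^1_A$ is good, and $p\phi=p$. So (P2) gives an
isomorphism
\begin{equation}\label{eq:phi}
\phi^*L \cong L, \quad\text{which carries } \ep_{\phi t} \text{ to } \ep_t
\text{ for every probe } t .
\end{equation}
Write $L \cong \OO(a)\ot p^*L_0$. Taking $\phi$ of degree $2$ shows that $a=0$.
The section $\infty$ is a probe, so $L_0$ is trivial. Let $e$ be the unique
generator of $L$ with $\infty^*e=\ep_\infty$.

For a probe $t$, define the unit $c_t$ by $t^*e=c_t\ep_t$. We must show that
$c_t=1$. The isomorphism \eqref{eq:phi} sends $\phi^*e$ to $\chi(\phi)e$ for some
$\chi(\phi)\in A^\times$. Therefore
\[ c_{\phi t}=\chi(\phi)\,c_t . \]
If $\phi$ fixes a section of $p$, it follows that $\chi(\phi)=1$, so that
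$c_{\phi t}=c_t$ for all $t$.

The finite map $x\mapsto x+x^{-1}$ fixes $\infty$ and sends $0$ to $\infty$.
Hence $c_0=c_\infty=1$.

Now let $t$ be an artinian probe. The definition of $e$ commutes with \'etale
base change, so we may assume that $V=Y$. The map $x\mapsto x^{-1}$ fixes the
section $1$, so we may also assume that $t$ lands in $\A^1$. Since $T$ is finite
over $A$, the function $t^*x$ is a root of a monic polynomial $\phi$ of positive
degree. As an endomorphism of $\PP^1_A$, this polynomial is finite and fixes
$\infty$, and $\phi t$ factors through the section $0$. By (P1) we get
$c_t=c_{\phi t}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We may assume that $Y$ is affine. Let $u : U \to X$ be \'etale, with $U$ affine.
We claim that there is a section $e_U$ of $u^*L_f$ such that $w^*e_U=\ep_t$ for
every probe of the form $t=uw$.

Choose a closed embedding $i : U \to Y\times\A^n$. Put $X' := X\times(\PP^1)^n$
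and $Y' := Y\times(\PP^1)^n$, with projections $p_X,p_Y$ and induced morphism
$f' : X' \to Y'$. Both projections are good, by Lemma \ref{lem:P1}. Applying (P2)
to the two sides of $fp_X=p_Yf'$ gives an isomorphism
\[ \beta : p_X^*L_f \cong L_{f'} . \]
For every probe $t'$ for $fp_X$, it carries the trivialization $\ep_{p_Xt'}$ for
$f$ to the trivialization $\ep_{t'}$ for $f'$.

The whole chart $s := (u,i) : U \to X'$ is a probe for $f'$, over the open subset
$Y\times\A^n$ of $Y'$. Define
\[ e_U := \beta^{-1}(\ep_s) \in H^0(U,u^*L_f). \]
Let $t=uw$ be a probe for $f$ over $V$. Then $t' := sw$ is a probe for $fp_X$. As
a probe for $f'$ it can be taken over $V\times\A^n$, and there it maps to the
probe $s$. So (P1) gives $w^*\ep_s=\ep_{t'}$. Applying $\beta^{-1}$ gives
$w^*e_U=\ep_t$, which proves the claim.

By Lemma \ref{lem:detect}, the claimed property determines $e_U$. Hence these
sections are compatible with morphisms of \'etale charts, and they glue to a
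section $e$ of $L_f$. Every artinian probe factors through some $U$ after a
finite \'etale cover of $T$. So $e$ is a rigid trace, by (P1) and Lemma
\ref{lem:detect}.
\end{proof}

\begin{cor}[Rigid Duality]\label{cor:rigid}
Put $D_X := \cHom(-,R_X)$ and $D_Y := \cHom(-,R_Y)$. The trace $\tr_f$ induces an
isomorphism $f_*D_X \cong D_Yf_!$. On $\D^+_{\co}(Y)$ we have
$f^! \cong D_Xf^*D_Y$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:rigid} with \eqref{eq:duality} and biduality.
\end{proof}

Thus $f^!$ is the twisted inverse image proposed in \cite[Section 12]{OSY}.

\section{Residue Complexes and the Residue Theorem}
\label{sec:residue}

We now pass from derived categories to actual complexes, and we prove Theorems
\ref{B}(2) and \ref{C}.

Let $\delta : |X| \to \Z$ be the dimension function of $R_X$. On an affine
\'etale chart $\Spec B$, the local cohomology of $R_B$ at a prime $\mathfrak{q}$
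is the injective hull of $k(\mathfrak{q})$, placed in degree
$-\delta(\mathfrak{q})$. If $\mathfrak{q}$ lies over a prime $\mathfrak{p}$ of an
\'etale chart of $Y$, then the classical formula \eqref{eq:local} gives
\begin{equation}\label{eq:delta}
\delta(\mathfrak{q})=\delta(\mathfrak{p})
+\operatorname{trdeg}\bigl(k(\mathfrak{q})/k(\mathfrak{p})\bigr).
\end{equation}

Let $\Gamma_d$ be local cohomology with supports in $\{\delta\leq d\}$. It is
right adjoint to the inclusion of the complexes supported there. The objects
$\Gamma_dR_X$ form a finite filtration of $R_X$, with graded pieces
$\KK_X^{-d}[d]$, where
\[ \KK_X^{-d}=\bigoplus\nolimits_{\delta(x)=d}\KK_X(x). \]
Here $\KK_X(x)$ is the quasi-coherent sheaf that restricts on each affine
\'etale chart to the sum of the injective hulls at the primes over $x$. The
connecting morphisms make $\KK_X$ a complex, the \emph{rigid residue complex}. It
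represents $R_X$; cf.\ \cite[Chapters IV and VI]{RD}.

For a finite morphism $h : T \to X$, the trace $\tr_h$ is represented by a
homomorphism of complexes $\Tr_h : h_*\KK_T \to \KK_X$. It identifies $h_*\KK_T$
with $\mathcal{H}om(h_*\OO_T,\KK_X)$.

Write $f_\diamond := H^0f_!$, and apply this functor to complexes term by term.

\begin{thm}[Residue Theorem]\label{thm:residue}
There is a unique homomorphism of graded $\OO_Y$-modules
$\Tr_f : f_\diamond\KK_X \to \KK_Y$ that is rigid, in the sense that
$\Tr_f\circ f_\diamond(\Tr_t)=\Tr_{ft}$ for every probe $t$. It is a homomorphism
of complexes.
\end{thm}

\begin{proof}
\emph{Existence.} A complex supported in $\{\delta\leq d\}$ is a filtered colimit
of complexes supported on closed subsets of that set. By base change to open
substacks and \eqref{eq:delta}, its image under $f_!$ is again supported in
$\{\delta\leq d\}$. So $\tr_f$ lifts uniquely to a morphism of filtered objects
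\begin{equation}\label{eq:filt}
f_!\Gamma_\bullet R_X \to \Gamma_\bullet R_Y .
\end{equation}
On graded pieces it gives morphisms $f_!\KK_X^{-d} \to \KK_Y^{-d}$, which commute
with the connecting morphisms. Applying $H^0$ gives a homomorphism of complexes
$\Tr_f$. It is rigid, because $\tr_f$ is rigid and the filtered lifts are unique.

\emph{Uniqueness.} Let $\psi$ be the difference of two rigid homomorphisms. Fix
$x \in |X|$, and put $d := \delta(x)$ and $y := f(x)$. The sheaf
$f_\diamond\KK_X(x)$ is supported on the closure of $y$. If $\delta(y)<d$, it has
no nonzero homomorphism to $\KK_Y^{-d}$. So assume that $\delta(y)=d$. Then its
image lies in $\KK_Y(y)$, and a subsheaf of $\KK_Y(y)$ is zero if it vanishes on
an \'etale neighborhood of $y$.

The sheaf $\KK_X(x)$ is the filtered union of the subsheaves $\KK_C^{-d}$, where
$C$ runs over the closed substacks whose underlying space is the closure of $x$.
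It suffices to show that $\psi$ vanishes on $f_\diamond\KK_C^{-d}$ for each $C$.
By \eqref{eq:delta} and properness, $C$ is quasi-finite over a neighborhood of
$y$.

Take an affine \'etale neighborhood $V$ of $y$ inside this neighborhood, and an
affine \'etale cover of $C_V$. After refining $V$, this cover has an open and
closed part $T$ that is finite over $V$ and contains the fiber over the chosen
point. After shrinking $V$, the finite \'etale morphism $q : T \to C_V$ is
surjective.

For a quasi-coherent sheaf $N$ on $C_V$ there is an exact sequence
\[ 0 \to N' \to q_*q^*N \to N \to 0 . \]
The functor $f_!q_*=(fq)_*$ is exact on sheaves. So
$H^if_!N \cong H^{i+1}f_!N'$ for $i>0$. Iterating and using \eqref{eq:bound}, we
get $H^if_!N=0$ for $i>0$. Thus $f_\diamond$ is right exact on sheaves on $C_V$.

The trace $q_*\KK_T^{-d} \to \KK_{C_V}^{-d}$ is surjective, since
\'etale-locally it is a sum of isomorphisms. It therefore stays surjective after
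applying $f_\diamond$. But $T$ is a probe, so $\psi$ vanishes on its image.
\end{proof}

For example, let $X=[\Spec B/G]$ and $Y=\Spec A$, with $B$ finite over $A$. By
Example \ref{exa:quot}, $f_\diamond\KK_X$ is the complex of coinvariants
$(\KK_B)_G$. The homomorphism $\Tr_f$ is induced by the $G$-invariant trace
$\KK_B \to \KK_A$.

Recall that $f$ is \emph{tame} if, for every geometric point $x$ of $X$, the order
of the kernel of $\operatorname{Aut}(x) \to \operatorname{Aut}(f(x))$ is
invertible at $x$.

\begin{proof}[Proof of Theorem \ref{C}]
\emph{The tame case.} Here $f$ has finite cohomological dimension, so $f_!=f_*$ by
Lemma \ref{lem:small}. Both rigid traces exist by Theorems \ref{thm:rigid} and
\ref{thm:residue}.

We next show that $\KK_X(x)$ has no higher direct images. We may take $Y$ affine,
and by (F2) it suffices to treat the sheaves $N=\KK_C^{-d}$ of the previous
proof. Let $j : C_0 \to C$ be the preimage of a dense affine open subset of the
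coarse moduli space of $C$. On a chart, $N$ is a sum of modules over the local
rings at the generic points. Hence $N \cong j_*j^*N$ in $\D(C)$. As $C_0$ is tame
and has an affine coarse space, $N$ has no higher cohomology.

So on both sides of \eqref{eq:filt}, the $d$-th graded piece is a sheaf placed in
degree $-d$. Finite filtered objects of this kind are equivalent to bounded
complexes \cite[3.1.8]{BBD}. Therefore $\Tr_f$ represents $\tr_f$, and Corollary
\ref{cor:rigid} gives the duality.

\emph{The wild case.} There are an affine \'etale $V \to Y$ and a prime $p$ such
that $X_V$ has a point of characteristic $p$ with an automorphism of order $p$.
These automorphisms form a nonempty locally closed substack of the inertia stack.
Take a closed point of an affine chart of this substack, with residue field $k$.
After shrinking $V$, the scheme $\Spec k$ is finite over $V$. With $G := \Z/p$,
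we get finite morphisms
\[ \Spec k \xrightarrow{\ q\ } BG_k \xrightarrow{\ b\ } X_V . \]
Their composition $t$ is a probe.

The rigid dualizing complex of $BG_k$ is a shift of a one-dimensional
representation, which must be trivial. So $\tr_q$ is a shift of a $G$-equivariant
map $k[G] \to k$. Such a map kills the invariants, because they are spanned by
the sum of the $p$ elements of $G$. Since $k[G]$ has no higher cohomology,
$\Gamma(BG_k,\tr_q)$ is zero in $\D(k)$. Hence $f_*(\tr_t)=0$, and likewise
$(H^0f_*)(\Tr_t)=0$. On the other hand, $\tr_{ft}$ and $\Tr_{ft}$ are nonzero,
since they are nondegenerate. So neither kind of rigid trace can exist.
\end{proof}

\section{Finite Generation and Duality for the Cohomology Ring}
\label{sec:ring}

In this section we prove Theorem \ref{Dm}.

\begin{setup}
We are given a proper DM stack $f : X \to \Spec A$, where $A$ is any noetherian
ring. Let $\pi : X \to Z$ be its coarse moduli space.
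\end{setup}

The algebraic space $Z$ is proper over $A$ \cite{KM}. Let $c \geq 1$ bound its
quasi-coherent cohomological dimension. It has an \'etale covering by finitely
many affine schemes $W$ such that $X_W=[\Spec B/G]$, where $G$ is the stabilizer
of a closed geometric point and $B$ is finite over $\OO(W)$
\cite[Lemma 2.2.3]{AV}. Let $N\geq2$ be a common multiple of the orders of these
groups. For a coherent sheaf $F$ put $\HH(F) := \bigoplus_j R^j\pi_*F$. Its
sections over $W$ are $H^*(G,F(\Spec B))$.

Choose generators $x_1,\dots,x_m$ of positive degree for the ring
$H^{\mathrm{even}}(S_N,\Z)$, and let $\Z[x]$ be the polynomial ring on them. We
use Evens' theorem \cite{Ev} in the following form. If $G\subseteq S_N$, if
$\Lambda$ is a noetherian ring, and if $M$ is a finite $\Lambda[G]$-module, then
$H^*(G,M)$ is finite over $\Lambda[x]$. (Shapiro's lemma reduces this to
$G=S_N$. The universal coefficient sequence shows that $H^*(S_N,\Lambda)$ is
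finite over $\Lambda[x]$.)

\begin{lem}\label{lem:classes}
There are classes $z_1,\dots,z_m \in H^*(X,\OO_X)$ of positive even degree with
these properties.
\begin{enumerate}
\item On each $X_W$, the class $z_j$ is the image of a power of $x_j$, for an
embedding $G\subseteq S_N$.
\item For $F \in \D^b_{\co}(X)$, the module $H^*(X,F)$ is finite over
$A[z_1,\dots,z_m]$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed each $G$ in $S_N$ by a free action on $N$ letters. This defines an
$S_N$-torsor on $X_W$, and hence sections $x_j$ of $\HH(\OO_X)$ over $W$.

These sections agree on overlaps. Indeed, over a strict henselization of $Z$ the
stack is $[\Spec B'/G']$, where $B'$ is strictly henselian and $G'$ is the
stabilizer. The $S_N$-torsors on it correspond to actions of $G'$ on $N$ letters.
All our torsors give free actions, and any two free actions are isomorphic. So
the $x_j$ are global sections. By Evens' theorem, $\HH(F)$ is a finite
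$\OO_Z[x]$-module for every coherent sheaf $F$.

The Leray spectral sequence of $\pi$ is multiplicative, and it lies in columns
$0,\dots,c$. Each $x_j$ is killed by $N$. If an even class $y$ on the $r$-th page
is killed by $N$, then $d_r(y^N)=Ny^{N-1}d_r(y)=0$. Hence $x_j^{N^c}$ survives,
and it lifts to a class $z_j$ on $X$. Property (1) holds because $W$ is affine.

Through the $z_j$, we may view $\HH(F)$ as a coherent sheaf on $Z\times\A^m$,
which is proper over $\Spec A[z]$. So $H^*(Z,\HH(F))$ is finite over $A[z]$. The
Leray spectral sequence gives (2) for sheaves, and truncation gives it for
complexes.
\end{proof}

Let $e_j$ be the degree of $z_j$, and define perfect complexes
\[ P_n := \bigotimes\nolimits_{j=1}^m
\operatorname{fib}\bigl(z_j^n : \OO_X \to \OO_X[ne_j]\bigr). \]
Multiplication by the $z_j$ on the targets gives morphisms $P_n \to P_{n+1}$ over
$\OO_X$.

\begin{lem}\label{lem:koszul}
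Each $P_n$ is compact, and $\colim_n P_n \cong \OO_X$.
\end{lem}

\begin{proof}
We have $\colim_n\OO_X[ne_j]=0$, as one sees on cohomology sheaves. This gives
the second assertion.

By Lemma \ref{lem:classes}(1), the restriction of $P_n$ to $X_W$ is the pullback
of a bounded complex $Q$ of finite $\Z[G]$-modules, defined by the same formula.
For every subgroup $G'\subseteq G$, the module $H^*(G',Q)$ is finite over $\Z[x]$
and is killed by a power of each $x_j$. So it vanishes in high degrees.

A high syzygy of $Q$ is therefore $\Z$-free and cohomologically trivial, and
hence projective \cite[VI.8]{Br}. So $Q$ is perfect over $\Z[G]$. It follows that
there is an $r$ such that $R^i\pi_*(P_n\ot M)=0$ for all $i>r$ and all
quasi-coherent sheaves $M$. Then $H^i(X,P_n\ot M)=0$ for $i>r+c$. By (F4) the
complex $P_n^\vee$ is compact, and so is $P_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dm}]
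The finiteness assertions follow from Lemma \ref{lem:classes}(2). That lemma also
shows that the ideals $(z_1,\dots,z_m)$ and $H^{>0}$ of $H$ have the same
radical.

By Lemma \ref{lem:koszul} and \eqref{eq:colim} we have
$f_!F=\colim_n\Gamma(X,P_n\ot F)$. This is the total fiber of a cube indexed by
the subsets $J\subseteq\{1,\dots,m\}$. The cohomology of the vertex $J$ is the
localization of $H^*(X,F)$ at $\prod_{j\in J}z_j$. Filter the cube by the size of
$J$. The first page of the resulting spectral sequence is the extended \v{C}ech
complex of $H^*(X,F)$ on $z_1,\dots,z_m$, so the second page is local cohomology.
It converges because the filtration is finite. Over a field, Corollaries
\ref{cor:duality} and \ref{cor:rigid} identify the abutment.

Finally let $A=k$ be a field of characteristic $p$. Every stabilizer embeds in
one of our groups $G$. Let $r$ be their largest $p$-rank. By \cite{Qu}, the
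finite $k[z]$-module $\prod_GH^*(G,k)$ has dimension $r$. Choose a homogeneous
system of parameters $\zeta_1,\dots,\zeta_r \in k[z]$ for it. By Evens' theorem,
$\HH(\OO_X)$ is finite over $\OO_Z[\zeta]$. As in Lemma \ref{lem:classes}, $H$ is
then finite over $k[\zeta]$, and $\dim H\leq r$.

Conversely, there is a finite morphism $b : B(\Z/p)^r_{k'} \to X$ for some finite
extension $k'$ of $k$. So $H^*((\Z/p)^r,k')=H^*(X,b_*\OO)$ is a finite
$H$-module, and it has dimension $r$.
\end{proof}

\begin{cor}[Functional Equation]
Suppose that $A$ is a field and that $H^*(X,F)$ is a Cohen--Macaulay $H$-module of
dimension $s$. Put $P(t) := \sum_i\dim H^i(X,F)\,t^i$ and
$Q(t) := \sum_i\dim\Ext^i(F,R_X)\,t^i$. Then, as rational functions,
\[ P(1/t)=(-t)^s\,Q(t). \]
\end{cor}

\begin{proof}
The spectral sequence is concentrated in the column $i=s$. The module $H^*(X,F)$
is free over a polynomial ring in $s$ parameters. So the Hilbert series of its
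top local cohomology is the expansion of $(-1)^sP(t)$ in powers of $1/t$. Hence
$Q(1/t)=(-t)^sP(t)$, which is equivalent to the assertion.
\end{proof}

\begin{exa}
Let $k$ be a field of characteristic $p$ and let $g \geq 2$. The ring
$H^*(\overline{M}_{g,k},\OO)$ is finitely generated. Its Krull dimension is the
largest $r$ such that $(\Z/p)^r$ acts faithfully on a stable curve of genus $g$
over $\bar{k}$.
\end{exa}

\appendix
\section{Induced Rigidity: Answer to a Question of Ornaghi, Singh and Yekutieli}

This appendix is independent of the rest of the paper, and it uses the notation
of \cite{OSY}. The theorem below answers \cite[Question 10.22]{OSY}. Under
flatness assumptions it is \cite[Theorem A.1]{OSY}.

\begin{thm}
Let $A$ be a noetherian ring, and let $B \to C$ be an essentially \'etale
homomorphism of essentially finite type $A$-rings. Let $(M,\rho)$ be a rigid
complex over $B/A$. Then the induced and the twisted induced rigidifying
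isomorphisms of $N := M\ot_BC$ are equal.
\end{thm}

\begin{proof}
Choose a K-flat resolution $\tilde{C}/\tilde{B}/\tilde{A}$ of $C/B/A$. Put
\[ E := \tilde{C}\ot_{\tilde{B}}\tilde{C}, \quad
   E' := \tilde{C}\ot_{\tilde{A}}\tilde{C}, \quad
   S := \Sq_{B/A}(M), \quad Q := N\ot_{\tilde{A}}N . \]
Let $q : M \to N$ be the canonical morphism. Let $\sigma : C \to E$ be the
morphism in $\D(E)$ given by the section of the multiplication
$C\ot_BC \to C$. By \cite[Lemma A.2]{OSY}, the rigidifying isomorphism of $C$
over $B$ sends $1$ to $\sigma$. By adjunction it suffices to compare the two
isomorphisms after composing with $q$. So we must prove that
\[ \operatorname{cup}(-\ot\sigma)=\operatorname{red}\circ\Sq_{B/A}(q)
\ : \ S \to \Sq_{C/A}(N). \]

Let $\alpha : S \to \RHom_{E'}(E,Q)$ be $\Sq_{B/A}(q)$ followed by adjunction. By
\cite[Definition 9.5]{OSY}, the right side is $\RHom(\sigma,Q)\circ\alpha$.

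Consider the morphism $h : E\ot_{\tilde{B}}S \to \RHom_{E'}(E,Q)$ of
\cite[Lemma 4.13]{OSY}. It consists of two tensor evaluations and the same
adjunction. Tensor evaluation is natural for $\tilde{B} \to \tilde{C}$, and it is
the identity for $\tilde{B}$. So the restriction of $h$ to $1\ot S$ is $\alpha$.

For $P \in \D(E)$, tensor evaluation followed by $h$ and adjunction gives a
morphism
\[ c_P : S\ot_{\tilde{B}}\RHom_E(P,E) \to \RHom_E(P,E\ot_{\tilde{B}}S)
\to \RHom_{E'}(P,Q), \]
which is natural in $P$. By \cite[Definition 4.14]{OSY}, $c_C$ is the cup
product. We have just seen that $c_E(-\ot\mathrm{id}_E)=\alpha$. Naturality for
$\sigma$ now gives $c_C(-\ot\sigma)=\RHom(\sigma,Q)\circ\alpha$, as required.
\end{proof}

\begin{thebibliography}{OSY}

\bibitem[AV]{AV} D. Abramovich and A. Vistoli, Compactifying the space of stable
maps, J. Amer. Math. Soc. 15 (2002).

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers,
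Ast\'erisque 100 (1982).

\bibitem[BC]{BC} D. Benson and J. Carlson, Projective resolutions and Poincar\'e
duality complexes, Trans. Amer. Math. Soc. 342 (1994).

\bibitem[Br]{Br} K. Brown, \emph{Cohomology of Groups}, Springer, 1982.

\bibitem[DG]{DG} V. Drinfeld and D. Gaitsgory, On some finiteness questions for
algebraic stacks, Geom. Funct. Anal. 23 (2013).

\bibitem[Ev]{Ev} L. Evens, The cohomology ring of a finite group, Trans. Amer.
Math. Soc. 101 (1961).

\bibitem[Fa]{Fa} G. Faltings, Finiteness of coherent cohomology for proper fppf
stacks, J. Algebraic Geom. 12 (2003).

\bibitem[Gr]{Gr} J. Greenlees, Commutative algebra in group cohomology, J. Pure
Appl. Algebra 98 (1995).

\bibitem[HL]{HL} J. Hall and O. Li, Finiteness theorems for pseudo-coherent
complexes on algebraic stacks, arXiv:2609.24420.

\bibitem[HM]{HM} C. Heyer and L. Mann, 6-functor formalisms and smooth
representations, arXiv:2410.13038.

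\bibitem[HP]{HP} J. Hall and K. Priver, A generalized Bondal--Orlov full
faithfulness criterion for Deligne--Mumford stacks, preprint, 2024.

\bibitem[HR]{HR} J. Hall and D. Rydh, Perfect complexes on algebraic stacks,
Compos. Math. 153 (2017).

\bibitem[Kl]{Kl} J. Klein, The dualizing spectrum of a topological group, Math.
Ann. 319 (2001).

\bibitem[KM]{KM} S. Keel and S. Mori, Quotients by groupoids, Ann. of Math. 145
(1997).

\bibitem[La]{La} E. Lau, Perfect complexes on finite flat affine groupoids,
arXiv:2602.19269.

\bibitem[Ne1]{Ne1} A. Neeman, The Grothendieck duality theorem via Bousfield's
techniques and Brown representability, J. Amer. Math. Soc. 9 (1996).

\bibitem[Ne2]{Ne2} A. Neeman, An improvement on the base-change theorem and the
functor $f^!$, arXiv:1406.7599.

\bibitem[Ni]{Ni} F. Nironi, Grothendieck duality for Deligne--Mumford stacks,
arXiv:0811.1955.

\bibitem[Ol]{Ol} M. Olsson, On proper coverings of Artin stacks, Adv. Math. 198
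(2005).

\bibitem[OSY]{OSY} M. Ornaghi, S. Singh and A. Yekutieli, Rigid dualizing
complexes over commutative rings and their functorial properties,
arXiv:2402.07150.

\bibitem[Qu]{Qu} D. Quillen, The spectrum of an equivariant cohomology ring I,
Ann. of Math. 94 (1971).

\bibitem[Ra]{Ra} A. Raksit, Notes on Tate cohomology, arXiv:2601.17677.

\bibitem[RD]{RD} R. Hartshorne, \emph{Residues and Duality}, Lecture Notes in
Math. 20, Springer, 1966.

\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Ve]{Ve} J.-L. Verdier, Base change for twisted inverse image of coherent
sheaves, in \emph{Algebraic Geometry (Bombay, 1968)}, Oxford Univ. Press, 1969.

\bibitem[Ye1]{Ye1} A. Yekutieli, Rigidity, residues and duality: overview and
recent progress, arXiv:2102.00255.

\bibitem[Ye2]{Ye2} A. Yekutieli, \emph{Derived Categories}, Cambridge Univ.
Press, 2020.

\end{thebibliography}
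\end{document}
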